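# Hyperbolic absolutely continuous measures with intermingled basins

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every torus of dimension at least five we construct a $C^\infty$ map with any finite number $k\ge2$ of disjoint thick attractors. Each supports a hyperbolic, Bernoulli, absolutely continuous invariant measure. The basins of these measures are intermingled everywhere and cover almost every point. This answers a question of Fakhari and Homburg. We also construct $C^\infty$ volume-preserving diffeomorphisms with nonzero Lyapunov exponents almost everywhere and exactly $k$ ergodic components, each of full support.

## 1. Introduction

Write $m$ for Lebesgue measure. The *basin* $B(\mu)$ of an invariant probability $\mu$ is the set of points whose empirical measures converge to $\mu$. The measure is *hyperbolic* if all its Lyapunov exponents are nonzero. A compact set $\Lambda$ is a *minimal Milnor attractor* if $\{p:\omega(p)\subset\Lambda\}$ has positive measure and no proper compact subset has this property. It is *thick* if $0<m(\Lambda)<1$.

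### Previous results

Kan [K] constructed attractors with intermingled basins. Examples with more attractors are due to Melbourne–Windsor [MW], Bonatti–Potrie [BP] and Fakhari–Homburg–van Strien [FHS]. These attractors have zero volume. Thick attractors were constructed by Ilyashenko [I].

Fakhari and Homburg [FH, Theorem 4.2] combined the two phenomena. They obtained two thick attractors with intermingled basins, whose union is the likely limit set, and sketched examples with more attractors. Their phase space is a product of shift spaces and an interval. They asked:

> Is there a dynamical system with two attractors with hyperbolic ergodic absolutely continuous invariant measures whose basins are intermingled in some open set?

In conservative dynamics, Windsor [Wn] constructed several absolutely continuous ergodic measures of full support, but they are not hyperbolic. The hyperbolic examples with many ergodic components in [DHP, CHY] have components that are open mod 0. Fayad [F] obtained an open dense hyperbolic component whose complement has positive measure and zero central exponents. He posed the problem of finding nonuniformly hyperbolic ergodic components that are not open [F, Remark 1.2]. I know of no earlier solution to either problem.

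### New results

**Theorem A.** Let $d\ge5$ and $k\ge2$. There are a $C^\infty$ map $G:\mathbb T^d\to\mathbb T^d$ and pairwise disjoint, compact, nowhere dense invariant sets $\Lambda_1,\dots,\Lambda_k$ of positive volume such that:

1. Near $\bigcup\Lambda_i$, the map $G$ coincides with a volume-preserving diffeomorphism. The normalized volume $\mu_i$ on $\Lambda_i$ is invariant, hyperbolic and Bernoulli, and has support $\Lambda_i$.
2. $m(V\cap B(\mu_i))>0$ for every $i$ and every nonempty open set $V\subset\mathbb T^d$.
3. $\bigcup B(\mu_i)$ has full measure, and $\omega(p)=\Lambda_i$ for almost every $p\in B(\mu_i)$.

Thus the $\Lambda_i$ are thick minimal Milnor attractors with intermingled basins, and their union is the likely limit set. Compared with [FH], the system is smooth, the reference measure is volume, and the intermingling holds for basins of hyperbolic absolutely continuous measures.

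**Theorem B.** Let $d\ge5$ and $k\ge2$. There is a $C^\infty$ volume-preserving partially hyperbolic diffeomorphism of $\mathbb T^d$ with nonzero Lyapunov exponents almost everywhere and exactly $k$ ergodic components. Each component is Bernoulli and meets every nonempty open set in positive volume.

No component is open mod 0, so this solves Fayad's problem. The diffeomorphism is transitive and nonuniformly hyperbolic but not ergodic, which is impossible on surfaces [HHTU].

The map in Theorem A is not invertible, and the measures in Theorem B share their support. I do not obtain a diffeomorphism with disjoint supports and intermingled basins, and I do not claim that dimension five is optimal.

### Method

We first build flows on $\mathbb T^3$. Starting from baker maps, we repeatedly cut a thin orbit tube out of one invariant set and attach it to another. The main point is that infinitely many such discontinuous changes of the return map can be realized by one smooth divergence-free field with zeros (§§2–3). We then couple the flow to an Anosov map to remove the zero exponent (§4). Finally we make almost every orbit outside the attractors land on them (§5).

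Plugs go back to Wilson [Wi]. Moving along orbits at a chaotically driven speed is the device of [FH]. The removal of the zero exponent adapts Shub–Wilkinson [SW]. We also use Brin's quadrilateral argument and standard curves in the style of Dolgopyat.

## 2. Realizing discontinuous maps by smooth flows

Let $\Omega$ be a connected open subset of $\mathbb R^2$ or $\mathbb T^2$, with coordinates $(u,z)$ on $\Omega\times\mathbb R$. A *plug* over $\Omega$ is a $C^\infty$ divergence-free field $V$ such that:

- $V-\partial_z$ has compact support, called the support of the plug;
- almost every point lies on a *crossing orbit*, one along which $z\to\pm\infty$ as $t\to\pm\infty$.

Crossing orbits fill an open set. They define a *transit map*, which is an area-preserving diffeomorphism between open full-measure subsets of $\Omega$. A map is *realizable* if it agrees almost everywhere with a transit map.

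Stacking plugs composes their transit maps. Replacing $V=(V_u,V_z)$ by $(cV_u(u,cz),V_z(u,cz))$ preserves the transit map for $c>0$ and inverts it for $c=-1$. Hence realizable maps form a group. It contains the compactly supported Hamiltonian diffeomorphisms, by using $z$ as the time of the isotopy. Over $\mathbb R^2$ it is also invariant under conjugation by diffeomorphisms with constant Jacobian.

The *half-turn* of a centrally symmetric set is its central symmetry, extended by the identity outside the set.

**Lemma 1.** The half-turn of a round disc is realizable over $\mathbb R^2$.

*Proof.* Take the disc $|u|\le2$. Put $s=|u|^2/2-2$ and $\vartheta=\arg u$, so that volume is $ds\,d\vartheta\,dz$. Choose a smooth nondecreasing function $\varrho$ with $\varrho(t)=t$ near $0$ and $\varrho(t)=1$ for $t\ge1$. Set
$$\Psi=s\,\varrho(s^2+z^2),\qquad W=-\Psi_z\partial_s+\Psi_s\partial_z .$$
We have $\Psi_s>0$ except at $(s,z)=(0,0)$. So for $c\ne0$ the curve $\Gamma_c=\{\Psi=c\}$ is a crossing orbit of $W$, equal to $\{s=c\}$ where $|z|\ge1$.

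Let $\theta=\arg(s+iz)$. Near the origin,
$$W\theta=\frac{s\Psi_s+z\Psi_z}{s^2+z^2}=3s,$$
so $W\theta$ is smooth. Let $\chi(s,z)$ be a cutoff supported in the unit disc and equal to $1$ near the origin. Then $W+\frac12\chi\,(W\theta)\,\partial_\vartheta$ is a plug. It rotates the circle $s=c$ through the angle
$$\tfrac12\int_{\Gamma_c}\chi\,d\theta=\tfrac\pi2\operatorname{sgn}c-J(c),\qquad J(c)=\tfrac12\int_{\Gamma_c}(1-\chi)\,d\theta .$$

The function $J$ is smooth across $0$. Indeed, $\Psi_s>0$ on the support of $1-\chi$, and the part $|z|\ge1$ contributes $\arctan c$. Also $J(c)=\frac\pi2\operatorname{sgn}c$ for $|c|\ge1$. Therefore the twist through $J(s)-\pi/2$ is a compactly supported Hamiltonian diffeomorphism. Composing with it gives rotation through $-\pi$ for $s<0$ and through $0$ for $s>0$. ∎

Rectangles will be closed and axis-parallel. In $\mathbb T^2$ only their interiors need be embedded. Let $R$ be a rectangle and $L$ an affine map of determinant one such that $R$ and $LR$ have disjoint interiors. The *swap* $[R,L]$ equals $L$ on $R$, $L^{-1}$ on $LR$, and the identity elsewhere.

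**Lemma 2.** If $R\cup LR\subset\Omega$, then $[R,L]$ is realizable over $\Omega$.

*Proof. Step 1: one 3-cycle.* Choose an odd diffeomorphism $q$ of $\mathbb R$ with $q'(t)\ge10\sqrt{1-t^2}$ on $[-1,1]$, and equality on $[-\frac12,\frac12]$. The map $(u_1,u_2)\mapsto(q(u_1),u_2/q'(u_1))$ is odd and preserves area. It takes the unit disc to a set $D$ with
$$[-4,4]\times[-\tfrac1{10},\tfrac1{10}]\subset D\subset\mathbb R\times[-\tfrac1{10},\tfrac1{10}].$$
Let $D_1=D+(1,0)$, and let $D_2$ be its reflection in the diagonal. Their half-turns $H_1,H_2$ are realizable by Lemma 1, and $D_1\cap D_2=S=[-\frac1{10},\frac1{10}]^2$. The map $(H_1H_2)^2$ acts by
$$u\mapsto H_1u\mapsto H_2u\mapsto u\qquad(u\in S),$$
and is the identity off these three disjoint squares.

*Step 2: small 3-cycles.* A *cell* of size $r$ is a copy of $[-r,r]^2$ with a chart $v\mapsto p+Bv$, where $B\in SL_2(\mathbb R)$. Cells of equal size are permuted by means of their charts.

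Fix three distinct centres in $\Omega$ and three matrices. We claim that the 3-cycle of the corresponding cells is realizable for all small $r$, locally uniformly in the centres.

Shrink the model of Step 1 to size $r$ and place it near a fixed point of $\Omega$. Translate its three squares apart to a fixed distance. Then move them to the prescribed cells along fixed paths in the connected space of triples of distinct points and in $SL_2(\mathbb R)$. For small $r$ the cells stay disjoint and inside $\Omega$. Each motion is generated by a time-dependent Hamiltonian of degree at most two. Cut these off near the moving cells, and conjugate the model by the resulting diffeomorphism. This proves the claim.

*Step 3: subdivision.* Fix six distinct points of $\Omega$. Divide $R$ into $4N^2$ congruent rectangles, viewed as cells with a common linear part independent of $N$, and group them in pairs.

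For a pair $C,C'$, two of the six points are at a definite distance from all of $C,LC,C',LC'$. Put auxiliary cells $E,E'$ at these two points. By Step 2 and compactness, for large $N$ each 3-cycle formed by $E,E'$ and one of the four cells is realizable. These cycles generate the alternating group on the six cells, which contains $(C\ LC)(C'\ LC')$. The product over all pairs is $[R,L]$. ∎

A *baker map* of a rectangle will mean a map taking its four equal vertical strips onto its four equal horizontal strips with derivative $\operatorname{diag}(4,\frac14)$. It is Bernoulli.

**Lemma 3.** Suppose $\Omega$ contains a rectangle $Q$ and a translate $Q'$ with disjoint interiors. Then some baker map of $Q$, extended by the identity, is realizable.

*Proof.* Let $b$ be the usual two-strip baker transformation of $Q$, and $\rho$ the affine quarter-turn of $Q$. Identify $Q'$ with $Q$ by translation. For $g\in\langle b,\rho\rangle$, the involution taking $Q$ to $Q'$ by $g$ is a finite product of swaps. Composing it with the translation swap realizes the pair $(g,g^{-1})$ on $(Q,Q')$. Hence
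$$(b,b^{-1})(\rho,\rho^{-1})((\rho b)^{-1},\rho b)=(b\rho b^{-1}\rho^{-1},\mathrm{id})$$
is realizable. Both $b$ and $\rho b^{-1}\rho^{-1}$ take vertical halves onto horizontal halves with derivative $\operatorname{diag}(2,\frac12)$. Their product is a baker map. ∎

Write $f^\varepsilon(u)=\varepsilon f(u/\varepsilon)$ and $\mathcal Z=\{|u|\le1,\ |z|\le1\}$. The next lemma realizes maps at small scales without large derivatives.

**Lemma 4.**

(a) There is a fixed smooth field $Y_0$ with the following property. If $f$ is realizable over $\mathbb R^2$, then for small $\varepsilon$ the maps $f^\varepsilon$ are realized by plugs supported in $2\mathcal Z$ that converge to $Y_0$ in $C^\infty$ as $\varepsilon\to0$.

(b) Let $\mathcal K\subset\mathbb R^3$ and $\mathcal A\subset\mathbb R^2\setminus\{0\}$ be compact, and let $M_1,M_2,\dots$ be constants. There are $\varepsilon_l\downarrow0$, with the sets $\varepsilon_l\mathcal A$ pairwise disjoint, such that the following holds. Suppose each $f_l$ is the identity off $\mathcal A$ and is realized by a plug supported in $\mathcal K$ with $C^l$ norm at most $M_l$. Then $\prod_l f_l^{\varepsilon_l}$ is realized by a plug supported in $2\mathcal Z$.

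*Proof.* After a fixed rescaling, assume the given plugs are supported in the interior of $\mathcal Z$. Choose a smooth function $g_0(|u|,z)\in[0,1]$ that is nondecreasing in $|u|$, zero on $\mathcal Z$, and one off $2\mathcal Z$. For a smooth function $\eta(z)\in[0,1]$, put
$$g=\eta+(1-\eta)g_0,\qquad Y_\eta=\left(-\tfrac12g_z\,u,\ \ g+\tfrac12u\cdot\nabla_ug\right).$$

Direct differentiation gives $\operatorname{div}Y_\eta=0$ and $Y_\eta(g|u|^2)=0$. The direction of $u$ is also preserved, so $\xi=\sqrt g\,u$ is a first integral. Every orbit with $\xi\ne0$ crosses, because along it
$$\dot z\ge g\ge\min(1,|\xi|^2/4).$$
Off $2\mathcal Z$ we have $\xi=u$. On a layer of $\mathcal Z$ where $\eta\equiv\varepsilon^2$, we have $Y_\eta=\varepsilon^2\partial_z$ and $\xi=\varepsilon u$.

(a) If $V$ realizes $f$, it follows that $Y_{\varepsilon^2}+\varepsilon^2(V-\partial_z)$ is a plug realizing $f^\varepsilon$. It tends to $Y_0$.

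(b) Choose disjoint closed intervals $I_l\subset(-1,0)$ increasing to $0$. Choose a smooth partition of unity $(\chi_l)$ of $\mathbb R\setminus\{0\}$ such that each $\chi_l$ equals $1$ on $I_l$, vanishes near $0$, and has bounded derivatives.

Compress the plug for $f_l$ vertically into the interior of $I_l$, obtaining $V_l$. Then $\|V_l-\partial_z\|_{C^l}\le M_l'$, with $M'_l$ independent of $f_l$. Choose the $\varepsilon_l$ so that the sets $\varepsilon_l\mathcal A$ are disjoint and
$$\varepsilon_l^2\left(\|\chi_l\|_{C^l}+M_l'\right)\le2^{-l}.$$
Then
$$\eta=\sum_l\varepsilon_l^2\chi_l,\qquad V=Y_\eta+\sum_l\varepsilon_l^2(V_l-\partial_z)$$
are smooth, $V$ is divergence-free, and $\xi\ne0$ almost everywhere.

Along $V$, the quantity $\xi$ is constant outside the cylinders $\{|u|\le1\}\times I_l$. Discard a null set of orbits for each $l$. Every remaining orbit that meets the $l$-th cylinder crosses it, and its value of $\xi$ is changed by $f_l^{\varepsilon_l}$. These maps have disjoint supports, so at most one passage changes $\xi$. Entering the $l$-th cylinder requires $|\xi|\le\varepsilon_l$. Hence almost every orbit meets finitely many cylinders and is a crossing orbit, with the asserted transit map. ∎

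Let $U_0,U_1,U_2$ be the open discs of radius $\frac1{10}$ centred at $(2,2)$, $(1,1)$, $(-1,-1)$. Given points $a_0,a_1,a_2$ and a positive diagonal matrix $B\in SL_2(\mathbb R)$, consider the 3-cycle
$$a_0+v\ \mapsto\ a_1+Bv\ \mapsto\ a_2+v\ \mapsto\ a_0+v,\qquad v\in[0,r]^2. \tag{1}$$

**Proposition 5.** Let $o\in\Omega$. There are $\varepsilon_l\downarrow0$, with the discs $U_{j,l}=o+\varepsilon_lU_j$ pairwise disjoint, and thresholds $r_0(l,a_0,a_1,a_2,B)>0$ with the following property.

Call (1) *admissible of level $l$* if $a_j\in U_{j,l}$ for $j=0,1,2$ and $r<r_0$. Such a cycle is supported in $\bigcup_jU_{j,l}$. Every finite or infinite product of admissible cycles of distinct levels is realizable over $\Omega$.

*Proof.* First let $a_j\in U_j$ and $R=a_0+[0,r]^2$. The cycle (1) is $[R,L_2]\circ[R,L_1]$, where $L_j(a_0+v)=a_j+B_jv$, $B_1=B$ and $B_2=I$.

Fix $j\in\{1,2\}$, and let $H$ be the half-turn of the disc with diameter $[a_j,a_0]$. Both coordinates of $a_0-a_j$ are positive. So for small $r$, the square $R$ lies outside the open disc and $L_jR$ lies in the closed disc. Consequently $H[R,L_j]H$ exchanges $a_0+v$ with $a_0-B_jv$. It is a translate of $f^r$, where $f=[[0,1]^2,-B_j]$.

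By Lemmas 2 and 4(a), for small $r$ the map $f^r$ has a plug with fixed support and $C^l$ norm at most $\|Y_0\|_{C^l}+1$. The plugs for the maps $H$ come from a single plug by translations and dilations in a compact range.

Stacking six plugs, we obtain a compact set $\mathcal K$ and constants $M_l\ge1$, **independent of $a_0,a_1,a_2,B$**, such that (1) has a plug supported in $\mathcal K$ with $C^l$ norm at most $M_l$ for all sufficiently small $r$. Only the threshold for $r$ depends on the data.

Apply Lemma 4(b) with $\mathcal A=\bigcup\overline{U_j}$, taking $f_l=\mathrm{id}$ at unused levels. A fixed dilation and a translation put the resulting plug over $\Omega$, centred at $o$. ∎

## 3. Two flows on $\mathbb T^3$

For a square $Q$, let $tQ$ be its concentric dilate. The *slab* is $\{|z|<\frac14\}\subset\mathbb T^2\times\mathbb T$.

**Proposition 6.** Let $k\ge2$. There are $C^\infty$ divergence-free fields $X$ on $\mathbb T^3$ of each of the two types below. Both equal $\partial_z$ on the slab. Both have distinct ergodic invariant probabilities $\nu_1,\dots,\nu_k$ that are normalized restrictions of volume, give positive mass to the slab, and have exponents $-\kappa_i,0,\kappa_i$ with $\kappa_i>0$.

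**Type I.** Volume is a convex combination of the $\nu_i$, and each $\nu_i$ has full support.

**Type II.** The supports $K_i$ of the $\nu_i$ are disjoint and nowhere dense, and $\nu_i$ is normalized volume on $K_i$. There are squares $Q_i=I_i\times I_i'$, with the $3Q_i$ disjoint, such that the following holds. Write $O_t=\mathbb T^2\setminus\bigcup_i tQ_i$, and let $P$ be the return map to $\{z=0\}$.

- (a) In the slab, $K_i$ is a product $E_i\times(-\frac14,\frac14)$, where $C_i\times I_i'\subset E_i\subset Q_i$ for some $C_i\subset I_i$ of positive length.
- (b) $P(u)\in O_3$ for almost every $u\in O_{3/2}\setminus O_3$.
- (c) Almost every forward orbit outside $\bigcup K_i$ crosses $O_3\times\{0\}$ infinitely often.

*Proof.* Identities between sets and maps are understood mod 0. A *rectangle exchange* is an invertible area-preserving map of $\mathbb T^2$ that is affine, with positive diagonal derivative, on each rectangle of a finite partition.

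Start with a realizable rectangle exchange $P_0$ and a finite invariant partition into *colours* $E_i^0$, each a finite union of rectangles. A *gate from $i$ to $j$* is a point near which the right half-plane has colour $i$ and the left half-plane has colour $j\ne i$. Fix finitely many gates, each starting from a colour on which $P_0$ is ergodic. Apply Proposition 5 at each gate, using only levels so large that discs belonging to different gates are disjoint.

**One transfer.** Suppose we have constructed a rectangle exchange $f=P_{n-1}$ and invariant colours $E_i^{n-1}$. Assume the colours are unchanged near the gates and that the initially ergodic colours are still ergodic.

Choose a gate from $i$ to $j$ and an open set $U$ meeting $E_i^{n-1}$ in positive area. Choose an unused level $l$ so large that
$$U_{0,l}\cup U_{1,l}\subset E_i^{n-1},\qquad U_{2,l}\subset E_j^{n-1}.$$
By ergodicity there are $a_0\in U_{0,l}$ and $h\ge1$ such that $a_1=f^ha_0\in U_{1,l}$ and one of $fa_0,\dots,f^ha_0$ lies in $U$. We may assume that $a_0$ is not periodic and that its orbit avoids all discontinuities and colour boundaries.

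Choose $a_2\in U_{2,l}$ and put $B=Df^h(a_0)$. Let $c_n$ be an admissible cycle (1). Take $r$ so small that, for $R=a_0+[0,r]^2$, the maps $f^t$ with $0\le t\le h$ are affine on $R$ and have disjoint images in the interior of colour $i$. Set
$$P_n=f\circ c_n,\qquad T_n=fR\cup\dots\cup f^hR.$$
Transfer the *tower* $T_n$ from colour $i$ to colour $j$, and call the new colours $E^n_\bullet$. The tower meets $U$ in positive area. Its area and the total width of its rectangles can be made as small as we wish.

Under $P_n$, a point $u\in R$ skips the tower and goes directly to $f^{h+1}u$. A point $u\in a_2+[0,r]^2$ runs through the tower and then goes to $fu$. All other points outside $T_n$ move as before. Therefore:

- $P_n$ and $P_{n-1}$ have the same first return map to $\mathbb T^2\setminus T_n$;
- every $P_n$-orbit in $T_n$ leaves $T_n$;
- the new colours are $P_n$-invariant.

Induced maps and towers over ergodic maps are ergodic, so the inductive assumptions persist.

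**The limit.** Make the areas of the towers summable. The $c_n$ have disjoint supports, and
$$P=P_0\circ\prod_nc_n$$
is realizable by Proposition 5. Put $D_n=\mathbb T^2\setminus\bigcup_{l>n}T_l$. These sets increase to a set of full measure.

All $P_l$ with $l\ge n$ have the same first return map to $D_n$. Almost every finite $P$-orbit segment is a $P_l$-orbit segment for all large $l$. Hence
$$P\text{ and }P_n\text{ have the same first return map to }D_n. \tag{2}$$
The derivatives of these return maps also agree almost everywhere, since there are countably many affine branches and distinct affine maps agree only on a null set.

The increasing unions $E_i=\bigcup_n(E_i^n\cap D_n)$ form a $P$-invariant partition. Suppose colour $i$ was initially ergodic. By (2), every $P$-invariant set is null or conull in each $E_i^n\cap D_n$. So $P$ is ergodic on $E_i$.

Insert a plug for $P$ into $\mathbb T^2\times(\frac14,\frac34)$ to obtain $X$, with flow $\phi_t$. Almost every orbit crosses $\{z=0\}$, and the return map is $P$. Thus for each ergodic colour, the normalized volume $\nu_i$ on the flow saturation of $E_i$ is ergodic.

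Suppose $P_0$ is a baker map on $E_i^0$ and $E_i^0\cap D_0$ has positive area. By (2), each return to this set has derivative $\operatorname{diag}(4^t,4^{-t})$ with $t\ge1$. These returns have positive frequency in flow time, so the top exponent of $\nu_i$ is positive. The exponent along $X$ is zero, and the three exponents sum to zero. This gives the asserted spectrum.

**Type I.** Let the initial colours be $k$ equal vertical strips, each carrying a baker map from Lemma 3. Put a gate on the left side of each strip.

Treat the members $U$ of a countable base in turn. Some colour meets $U$ in positive area. By $k-1$ successive small transfers around the cycle of gates, we make every colour do so. Choose all later towers so small that at least half the area of each such intersection is never transferred. Require the same for each $E_i^0$. This imposes finitely many conditions at each step.

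Each $E_i$ then has full support in $\mathbb T^2$. Every nonempty open subset of $\mathbb T^3$ contains a flow image of an open subset of the slab, so each $\nu_i$ has full support.

**Type II.** Choose open discs $\Omega_i\subset\mathbb T^2$ with disjoint closures, and a small square $Q_i$ in each. Let $P_0$ be a baker map on $Q_i$. Let it also swap the eight squares of $3Q_i\setminus Q_i$ with their translates, by one common vector, in $\Omega_i\setminus3Q_i$. Elsewhere let it be the identity.

The colours are $E_i^0=Q_i$ for $1\le i\le k$, and $E_0^0=O_1$. Put a gate from $i$ to $0$ at the midpoint of the left side of $Q_i$. Use only cycles supported in the squares $\frac32Q_i$, which gives (b).

Perform transfers so that every basic open subset of each $Q_i$ meets the interior of a tower. Keep the total width of all tower rectangles in $Q_i$ below half its side. Then $E_i$ agrees mod 0 with the closed nowhere dense set $Q_i\setminus\bigcup_n\operatorname{int}T_n$. Replace $E_i$ by the support of area on this set. Let $C_i$ be the set of density points of the complement, in $I_i$, of the projections of these towers. This gives (a).

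The invariant set $K_i$ is nowhere dense in the slab and agrees there with the saturation of $E_i$. So both statements hold in $\mathbb T^3$. All plugs can be taken over the individual discs $\Omega_i$. Hence $K_i\subset\overline{\Omega_i}\times\mathbb T$, and the $K_i$ are disjoint.

By induction, almost every $P_n$-orbit of colour $0$ visits $O_1$. Since $O_1\subset D_0$, (2) gives the same for $P$. It also shows that the first return map of $P$ to $O_1$ is $P_0$. Every $P_0$-orbit in $O_1$ visits $O_3$ infinitely often, which proves (c). ∎

## 4. From flows to hyperbolic diffeomorphisms

We use two published results about $C^2$ volume-preserving diffeomorphisms of closed manifolds.

**Burns–Wilkinson** ([BW, Theorem 5.1 and Corollary 5.2], combined with the Hopf argument). If the diffeomorphism is partially hyperbolic and center bunched, then every measurable invariant set agrees mod 0 with a measurable union of accessibility classes.

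Here two points are in the same accessibility class if a finite chain of strong stable and strong unstable leaves joins them. Center bunching holds if, for some $C>1$, we have $\|DF^{\pm1}|E^c\|<C$ while $\|DF|E^{ss}\|$ and $\|DF^{-1}|E^{uu}\|$ are less than $C^{-2}$.

**Pesin** [P]. If an invariant set of positive volume has nonzero exponents and every positive iterate is ergodic on it, then the diffeomorphism is Bernoulli on it.

Let $n=d-3\ge2$. Choose $A_0\in GL_n(\mathbb Z)$ with one simple eigenvalue greater than $1$ and all others inside the unit circle. The companion matrix of the Pisot polynomial $t^n-t^{n-1}-\dots-1$ will do. Let $E^s$ be its stable space and $e$ its unstable eigenvector, normalized to have first coordinate $1$.

Put $A=A_0^N$ and $Ae=\lambda e$. As $N\to\infty$, we have $\lambda\to\infty$ and $\|A|E^s\|\to0$. Constants in $O(\cdot)$ are independent of $N$.

Let $X$ be either field from Proposition 6, and set $\delta=1/100$. Choose a smooth function $\tau:\mathbb T^n\to[\delta/2,\delta]$ with a unique minimum at $0$. Let $\psi(u,z)=\sin2\pi z$. On $\mathbb T^n\times\mathbb T^3$ define
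$$F(x,y)=\big(Ax+\psi(\bar y)e,\ \bar y\big),\qquad \bar y=\phi_{\tau(x)}y .$$
This is a composition of two shears and $A\times\mathrm{id}$. It is a $C^\infty$ diffeomorphism preserving volume and each measure $\mu_i=m\times\nu_i$.

**Proposition 7.** For all large $N$, the map $F$ is partially hyperbolic, and each $\mu_i$ is hyperbolic and Bernoulli.

*Proof.* Put $p=\partial_e\tau$ and $q=X\psi$. A bar denotes composition with $F$. Then
$$DF\,e=(\lambda+p\bar q)e+pX,\qquad DF\,X=\bar q\,e+X. \tag{3}$$

**Step 1: the splitting.** The line spanned by $e+\sigma X$ is invariant if $\sigma$ is fixed by the operator
$$\mathcal T\sigma=\frac{w}{\lambda+qw},\qquad w=(p+\sigma)\circ F^{-1}.$$
For large $N$ this operator contracts the unit ball of $C^0$. Its fixed point satisfies $\sigma=O(\lambda^{-1})$. It defines a line bundle $E^{uu}$ expanded at rate $\lambda+O(1)$.

Next seek $E^{ss}=\{\beta+\xi(\beta)e+\zeta(\beta)X:\beta\in E^s\}$, where $\xi,\zeta$ are continuous families of linear forms on $E^s$. The invariance equations are
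$$\xi=\lambda^{-1}(\bar\xi-\bar q\,\bar\zeta)A,\qquad \zeta=\bar\zeta A-p\,\xi-d\tau|_{E^s}.$$
After substituting the first into the second, they define a contraction for large $N$. Its fixed point satisfies $\xi\to0$ and $\zeta\to-d\tau|_{E^s}$ uniformly as $N\to\infty$. Also $\|DF|E^{ss}\|=O(\|A|E^s\|)$.

Finally, $E^c=\{\ell(v)e+v:v\in T\mathbb T^3\}$ is invariant if
$$\ell(v)=\lambda^{-1}(\bar\ell-d\psi)\big(D\phi_\tau v+p\,\ell(v)X\big).$$
This is again a contraction on the unit ball, with solution $\ell=O(\lambda^{-1})$. Hence $\|DF^{\pm1}|E^c\|=O(1)$. For large $N$, the map $F$ and its positive iterates are therefore partially hyperbolic and center bunched.

**Step 2: ergodicity.** Fix $y$ with $X(y)\ne0$. We show that $\mathbb T^n\times\phi_{\mathbb R}(y)$ lies in one accessibility class.

Write a nonzero integer vector as $\alpha e+\beta$, with $\beta\in E^s$. Neither summand is an integer vector, so
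$$\Delta:=\tau(\alpha e)+\tau(\beta)-2\tau(0)>0.$$
Under the immersion $(a,b,t)\mapsto(ae+b\beta,\phi_ty)$, the bounded continuous fields
$$\mathcal U=\partial_a+\sigma\partial_t,\qquad \mathcal S=\partial_b+\xi(\beta)\partial_a+\zeta(\beta)\partial_t$$
are tangent to $E^{uu}$ and $E^{ss}$ respectively. Their integral curves lie in strong leaves, which are locally graphs over $\mathbb Re$ and $E^s$. So the integral curves are unique, and hence depend continuously on initial conditions.

For $s\in[0,1]$, start at $(0,0,t)$ and follow $\mathcal U,\mathcal S,\mathcal U,\mathcal S$ for times $\alpha,s,-\alpha,-s$. Then follow $\mathcal U$ until $a=0$. The endpoint is $(0,0,h_s(t))$, where $h_s(t)$ is continuous in $s$ and $h_0(t)=t$.

As $N\to\infty$, the two fields converge uniformly to the Lipschitz fields $\partial_a$ and $\partial_b-(\partial_b\tau)\partial_t$. For these, the displacement at $s=1$ is
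$$\tau(\alpha e)-\tau(\alpha e+\beta)+\tau(\beta)-\tau(0)=\Delta.$$
Thus for large $N$ we have $h_1(t)\ge t+\Delta/2$ for all $t$ and $y$. By the intermediate value theorem, $\{0\}\times\phi_{\mathbb R}(y)$ lies in one accessibility class. Any point $(x,\phi_ty)$ can be joined to this curve: remove the $E^s$-component of a lift of $x$ along $E^{ss}$, and then its $e$-component along $E^{uu}$.

The zeros of $X$ form a null set. By Burns–Wilkinson, every set invariant under a positive iterate of $F$ is therefore, mod 0, the product of $\mathbb T^n$ with a flow-invariant set. So every positive iterate is ergodic for $\mu_i$.

**Step 3: exponents.** On the quotient by the invariant plane field $\langle e,X\rangle$, the derivative acts as the direct sum of $A|E^s$ and the map induced by $D\phi_{\tau(x)}$ on $T\mathbb T^3/\langle X\rangle$. The quotient exponents are those of $A|E^s$ together with $\pm\kappa_i\int\tau\,dm$. None is zero.

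The matrix in (3) has determinant $\lambda$. By recurrence to sets where $|X|$ is bounded below, the exponents in the plane can be computed in the frame $(e,X)$. So they sum to $\log\lambda$. One is the positive exponent along $E^{uu}$, and the other is
$$\kappa_i^c=-\int\log\!\big(1+\lambda^{-1}\bar q\,(p+\sigma)\big)\,d\mu_i. \tag{4}$$

We estimate the linear term in (4). From (3),
$$DF^{-1}e=\lambda^{-1}(e-pX),\qquad DF^{-1}X=X-\lambda^{-1}\bar q\,(e-pX),$$
with the right sides evaluated at the preimage point. Suppose $\sigma_*$ is smooth and satisfies
$$|\sigma_*|\le1,\qquad|\partial_e\sigma_*|\le1,\qquad|X\sigma_*|\le\lambda^{-1}.$$
Since $Xp=0$, the function $w=(p+\sigma_*)\circ F^{-1}$ has $\partial_ew$ and $Xw$ of size $O(\lambda^{-1})$. Moreover
$$d(\mathcal T\sigma_*)=\frac{\lambda\,dw-w^2\,dq}{(\lambda+qw)^2}.$$
Hence $\partial_e\mathcal T\sigma_*$ and $X\mathcal T\sigma_*$ are $O(\lambda^{-2})$, and the three bounds are preserved. The smooth functions $\sigma_j=\mathcal T^j0$ thus converge uniformly to $\sigma$, with $X\sigma_j=O(\lambda^{-2})$ uniformly in $j$.

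Now $\bar q=X\bar\psi$, and the flow of $X$ preserves $\mu_i$. Integration by parts gives
$$\int\bar q\,(p+\sigma)\,d\mu_i=-\lim_j\int\bar\psi\,X\sigma_j\,d\mu_i=O(\lambda^{-2}).$$
Expanding (4), we obtain
$$\kappa_i^c=\frac1{2\lambda^2}\int p^2\,dm\int q^2\,d\nu_i+O(\lambda^{-3}).$$
The first integral is positive because $\tau(\alpha e)>\tau(0)$. The second is positive because $q=2\pi\cos2\pi z$ on the slab. So $\kappa_i^c>0$ for large $N$, and $\mu_i$ is hyperbolic. It is Bernoulli by Step 2 and Pesin's theorem. ∎

**Proof of Theorem B.** Apply Proposition 7 to the field of Type I. Volume is a convex combination of the $k$ distinct measures $\mu_i$. Each is hyperbolic, Bernoulli and fully supported. ∎

## 5. Proof of Theorem A

Use the field of Type II, and set $\Lambda_i=\mathbb T^n\times K_i$ and $\Lambda=\bigcup\Lambda_i$.

### 5.1. The map

Make the following choices independently of $N$.

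- Choose a smooth function $\chi:\mathbb T^3\to[0,1]$ supported in $O_2\times(-3\delta,3\delta)$ and equal to $1$ on $O_{5/2}\times[-2\delta,2\delta]$.
- Choose $v_0=(1,\theta)$ with $\theta\in(0,\frac14)$ irrational. By minimality of the linear flow, there is $L$ such that every segment $\{u+tv_0:0\le t\le L\}$ in $\mathbb T^2$ has, for each $i$, a subsegment that crosses $2Q_i$ from left to right and traverses $Q_i$ within the middle half of its height.
- Choose a smooth surjection $\gamma:\mathbb T\to[0,L]$ that vanishes on an interval and takes each positive value at most twice.

Define
$$\Phi(x,u,z)=\big(x,\ u+\chi(u,z)\gamma(x_1)v_0,\ z\big),\qquad G=F\circ\Phi.$$
Call a point *kicked* if $\chi\gamma\ne0$ there. By Proposition 6(a), $G=F$ near $\Lambda$. So Propositions 6 and 7 give assertion 1 for large $N$.

The Jacobian of $\Phi$ is $1+\gamma(x_1)\partial_{v_0}\chi$. For fixed $(u,z)$ it vanishes for at most two values of $x_1$. Thus $G$ is a local diffeomorphism on an open set of full measure. Preimages of null sets are null, and preimages of closed nowhere dense sets are nowhere dense.

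Put $B_i=\bigcup_{j\ge0}G^{-j}\Lambda_i$. Almost every point of $B_i$ lands on a $\mu_i$-generic point of $\Lambda_i$. It therefore belongs to $B(\mu_i)$ and has $\omega$-limit set $\Lambda_i$. It remains to prove that $\bigcup B_i$ has full measure and that each $B_i$ meets every nonempty open set in positive measure.

### 5.2. Standard curves

Call a curve $a\mapsto(x_0+ae,y(a))$ *flat* if $|y'|,|y''|\le\lambda^{-1/2}$. Call it *standard* if, in addition, its parameter interval has length in $[1,2]$. Subsets of such curves are measured by the parameter $a$.

The image of a flat curve under $G$ has the form $(Ax_0+\hat a(a)e,\hat y(a))$. Here $\hat y',\hat y''=O(1)$ and $\hat a=\lambda a+\psi(\hat y)$, so
$$\hat a'=\lambda+O(1),\qquad \hat a''=O(1).$$
For large $N$ the image, parametrized by $\hat a$, is again flat.

Once an iterate of a flat curve has length at least $1$, cut it into standard curves, and repeat this after each further iterate. This produces successively finer partitions $\mathcal P_j$ of the original curve, with mesh tending to zero. The map $G^j$ takes each element of $\mathcal P_j$ onto a standard curve. Its distortion there is at most $2$, as follows by summing $(\log\hat a')'=O(\lambda^{-1})$ over intervals of geometrically decreasing length.

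For an open set $S$ and a Borel set $Z$, write $S\rightsquigarrow Z$ if there is $c>0$ such that every standard curve meeting $S$ meets $Z$ in length at least $c$.

**Lemma 8.** Suppose $S\rightsquigarrow Z$.

(i) Almost every orbit that visits $S$ infinitely often visits $Z$ infinitely often.

(ii) Let $V'\Subset V$ be open. For all sufficiently large $j$, if $V'\cap G^{-j}S\ne\emptyset$, then $m(V\cap G^{-j}Z)>0$.

*Proof.* (i) On a segment parallel to $e$, let $Y$ be the set of points that visit $S$ infinitely often but avoid $Z$ after a fixed time. Take a point of $Y$ and a late time $j$ at which it visits $S$. At least a proportion $c/4$ of its element of $\mathcal P_j$ lies outside $Y$. So no point of $Y$ is a density point, and $Y$ is null. Apply Fubini's theorem.

(ii) Through each point of $V'$ there is a segment parallel to $e$, of a fixed length, contained in $V$. For large $j$, the partition $\mathcal P_j$ is defined on all these segments. The segment through any point of the open set $V'\cap G^{-j}S$ then meets $G^{-j}Z$ in positive length. Apply Fubini's theorem again. ∎

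### 5.3. Reaching the attractors

Define
$$S'=\mathbb T^n\times O_2\times(-5\delta,-3\delta),\qquad S=\mathbb T^n\times O_3\times(-6\delta,-2\delta).$$
Let $Z$ consist of the points of $\mathbb T^n\times O_{3/2}\times(-6\delta,-2\delta)$ whose orbits satisfy $\gamma(x_1)=0$ at times $0,\dots,19$.

While $|z|\le20\delta$, each step increases $z$ by an amount in $[\delta/2,\delta]$, and $u$ changes only through kicks. For large $N$ we have the following four facts.

**(F1)** *For almost every point $\mathbf p$ and every $j\ge20$ with $G^j\mathbf p\notin\Lambda$, the orbit visits $S'$ at some time at least $j-20$.*

Suppose the orbit is kicked at a time $j'\ge j$. At most $12$ steps earlier, it was in the layer $-5\delta<z<-3\delta$. Its $u$-coordinate was then in $O_2$, since otherwise $\chi$ would vanish throughout that passage through the slab.

If there is no kick from time $j$ onward, the $\mathbb T^3$-coordinate follows a flow orbit outside $\bigcup K_i$. By Proposition 6(c), for almost every $\mathbf p$ the orbit then visits $S'$.

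**(F2)** $S'\rightsquigarrow Z$.

The projection of a standard curve to $\mathbb T^3$ has diameter at most $2\lambda^{-1/2}$. So a standard curve meeting $S'$ lies in $\mathbb T^n\times O_{3/2}\times(-6\delta,-2\delta)$.

Along any standard curve, $x_1$ covers the circle. Hence the curve contains an interval of definite length on which $\gamma=0$. For large $N$, the image of that interval contains a standard curve, which we call an *unkicked successor*. Taking twenty successive unkicked successors gives a subset of $Z$ of length at least $(2\lambda)^{-20}$.

**(F3)** *Almost every point of $Z$ visits $S$ at some nonnegative time.*

If $u\in O_3$, the point is already in $S$. Otherwise $u\in O_{3/2}\setminus O_3$. The orbit passes beyond $z=3\delta$ without a kick, and follows the flow to its next passage through the slab. By Proposition 6(b), it almost surely arrives over $P(u)\in O_3$. It enters $S$ before it can be kicked.

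**(F4)** $S\rightsquigarrow B_i$ *for every $i$.*

Start with a standard curve meeting $S$. Take unkicked successors until the curve first meets $\{z\ge-\delta\}$. This takes at most twenty steps. The resulting curve lies over $O_{5/2}\times[-2\delta,2\delta]$, where $\chi=1$.

After applying $\Phi$, its $u$-coordinate is $u(a)+\gamma(x_1(a))v_0$. Here $u(a)$ varies by at most $2\lambda^{-1/2}$, while $\gamma(x_1(a))$ takes every value in $[0,L]$. By the choice of $L$, for large $N$ the first coordinate of this curve takes every value of $I_i$ at parameters for which the curve lies in $Q_i$.

That coordinate is Lipschitz with constant at most $1+\|\gamma'\|_\infty$. So the curve lies in $C_i\times I_i'$ for a set of parameters of length at least $|C_i|/(1+\|\gamma'\|_\infty)$. By Proposition 6(a), the corresponding points are sent into $\Lambda_i$ by $\Phi$, and hence by $G$. Pulling back through at most twenty steps proves (F4).

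### 5.4. Conclusion

*Full measure.* By (F1), almost every orbit that never enters $\Lambda$ visits $S'$ infinitely often. By (F2) and Lemma 8(i), it visits $Z$ infinitely often. By (F3), it visits $S$ infinitely often. By (F4) and Lemma 8(i), it enters $B_1$, a contradiction. Thus $\bigcup B_i$ has full measure. Since the $B(\mu_i)$ are disjoint, $B(\mu_i)=B_i$ mod 0. This proves assertion 3.

*Intermingling.* Take nonempty open sets $V''\Subset V'\Subset V$. For each $j$, the set $G^{-j}\Lambda$ is closed and nowhere dense, so $V''\setminus G^{-j}\Lambda$ has positive measure. By (F1), $V''\cap G^{-j}S'\ne\emptyset$ for arbitrarily large $j$.

By (F2) and Lemma 8(ii), $m(V'\cap G^{-j}Z)>0$ for arbitrarily large $j$. By (F3), $V'\cap G^{-j}S\ne\emptyset$ for arbitrarily large $j$. Finally, (F4) and Lemma 8(ii) give $m(V\cap G^{-j}B_i)>0$ for some $j$. Since $G^{-j}B_i\subset B_i$, this proves assertion 2 and completes the proof of Theorem A. ∎
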